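\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Isotropic Willmore projective planes]{On isotropic Willmore projective planes in $S^4$: a short proof via null curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dorfmeister and Wang which characterizes, by their normalized potentials, the (possibly branched) isotropic Willmore two-spheres in $S^4$ that descend to $\R P^2$, and the minimal ones among them. The potential determines an explicit null curve $\xi$ in a complex quadric. This curve is the conformal Gauss map, and the four equations of the theorem say that the antipodal map takes $[\xi]$ to $[\bar\xi]$. The same argument shows that the non-degeneracy assumption in the converse part holds for every non-zero potential.
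\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DW} Dorfmeister and Wang develop a loop group theory of Willmore surfaces with orientation reversing symmetries. Its principal application is Theorem 5.1 of \cite{DW}, restated as Theorem 7.2 of the survey \cite{DW-survey}. The normalized potential of an isotropic Willmore two-sphere in $S^4$ is given by four meromorphic functions \cite{DW-DPW}. The theorem says that invariance under the antipodal map $\mu(z)=-1/\bar z$ is equivalent to four functional equations for these functions, and it determines when the resulting projective plane is conformally congruent to a minimal one.

The proof in \cite{DW}, the only one known to us, starts from the general transformation laws for frames and potentials under a symmetry. It finds the monodromy from a formula for the extended frame, which is quoted from a manuscript in preparation. It then multiplies three $8\times 8$ matrix loops and requires the negative powers of the loop parameter to vanish. The passage from the harmonic map to the surface and the criterion for minimality are taken from other papers.

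We replace all of this by the study of one vector. If the four functions are collected into a map $w$ with values in $\C^4$, then the conformal Gauss map is the null line spanned by
\[
\xi=\bar\epsilon+2w-\langle w,w\rangle\epsilon,\qquad \epsilon=(0,0,0,0,1,i)^t .
\]
Reversing the orientation of the Gauss map conjugates this line. So the symmetry reads $[\xi\circ\mu]=[\bar\xi]$, and comparing coefficients gives the four equations. The surface is recovered from $\xi$ and $\xi'$ by linear algebra, and it is minimal, up to a conformal transformation, exactly when $\xi$ is orthogonal to a fixed timelike vector.

The geometric ideas have a long history. The closest result is that of Li, Ma, Wang and Xie \cite{LMWX}: the mean curvature spheres of an umbilic-free isotropic surface in $S^4$ form a holomorphic null curve in a quadric, and conversely. Our family $W$ of isotropic three-planes is the twistor lift \cite{Bryant1982,Friedrich}, and its relation to the mean curvature spheres can be found, in quaternionic terms, in \cite{BFLPP}. Twistor lifts of non-orientable surfaces are used in \cite{Ishihara,BHM}. Conjugation by a circle subgroup, which we use for the Iwasawa decomposition, comes from the work of Burstall and Guest on $S^1$-invariant harmonic maps \cite{BuGu}; the same circle subgroup appears in \cite{DW}. For the description of minimal surfaces by a constant vector see \cite{Helein,Wang}. Our contribution is to read $\xi$ directly from the potential and to deduce the whole theorem from it. We prove what we need of these ideas, and quote only the standard facts stated in Section 2.

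Section 2 reviews conformal Gauss maps and potentials. In Section 3 we pass from the potential to the curve $\xi$ and from $\xi$ to the surface. In Section 4 we state and prove the theorem, see Theorem \ref{thm-main}, and illustrate it by an example.

{\em As in \cite{DW}, surfaces are conformal and may have branch points. Statements about their conformal Gauss maps refer to the unbranched points.}

\section{Review of Willmore surfaces and normalized potentials}

\subsection{Conformal Gauss maps as null lines}

Let $E_0,\dots,E_5$ be the standard basis of $\R^6_1$. We extend the form $\langle x,x\rangle=-x_0^2+x_1^2+\dots+x_5^2$ bilinearly to $\C^6$. The real and complex spans of $E_0,\dots,E_3$ are denoted by $\R^4_1$ and $\C^4$, and $I_{1,3}=\diag(-1,1,1,1)$. Put $\epsilon=E_4+iE_5$, so that $\langle\epsilon,\epsilon\rangle=0$ and $\langle\epsilon,\bar\epsilon\rangle=2$. A point $y\in S^4$ is identified with the real null line $[(1,y)]$, and $O^+(1,5)$ acts as the conformal group. The space of oriented Lorentzian four-planes is $G/K$, where
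\[
G=SO^+(1,5),\qquad K=SO^+(1,3)\times SO(2).
\]

If $x=a-ib\neq0$ is null, then $a\perp b$ and $\langle a,a\rangle=\langle b,b\rangle$. Hence either the line $[x]$ is real, or $a$ and $b$ span a spacelike plane. Thus $\langle x,\bar x\rangle\geq0$, with equality exactly for real lines, and $G$ acts transitively on the non-real null lines. The stabilizer of $[\bar\epsilon]$ is $K$, so we may identify
\[
gK=[g\bar\epsilon].
\]
The lines $[x]$ and $[\bar x]$ then stand for the two orientations of the four-plane $\{x,\bar x\}^\perp$.

Let $y$ be a conformal immersion into $S^4$, let $z=u+iv$ be a local coordinate, and put $Y=(1,y)$. The \emph{oriented conformal Gauss map} $Gr_y$ assigns to each point the Lorentzian four-plane
\[
V=\Span_\R\{Y,Y_{z\bar z},Y_u,Y_v\},
\]
oriented by this basis. Since $Y_{z\bar z}\perp Y_u,Y_v$ and $\langle Y_{z\bar z},Y\rangle<0$, there is a positively oriented orthonormal basis $e_0,\hat e_0,e_1,e_2$ of $V$ with $e_0$ future pointing and
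\begin{equation}\label{eq-frame}
e_0-\hat e_0\parallel Y,\qquad e_1+ie_2\parallel Y_{\bar z}.
\end{equation}
So our orientation is that of the frames in \cite{DW}. The immersion is called \emph{isotropic} if $\langle Y_{zz},Y_{zz}\rangle=0$. It is Willmore if and only if $Gr_y$ is harmonic \cite{Bryant1984,Ejiri}.

\subsection{Isotropic three-planes}

A subspace of $\C^6$ is isotropic if the form vanishes on it. We use the following classical facts \cite[Chapter 6]{GH}. The isotropic three-planes satisfy $W^\perp=W$. They form two orbits of $G^\C=SO(1,5,\C)$, which are interchanged by the orthogonal maps of determinant $-1$. An isotropic two-plane $T$ lies in exactly one member of each orbit, and this member depends holomorphically on $T$. (The two members correspond to the two null lines of $T^\perp/T$.) We call $W$ \emph{positive} if it lies in the orbit of
\[
W_0=\Span_\C\{E_0-E_1,\ E_2+iE_3,\ \bar\epsilon\}.
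\]

\begin{lemma}\label{lem-planes}\
\begin{enumerate}
\item If $W$ is positive, then $\overline W$ is positive and $W\cap\overline W$ is a real null line.
\item Let $y$ be a conformal immersion and $x\neq0$ a null vector orthogonal to $V$ at a point $p$. Then $\Span_\C\{Y,Y_{\bar z},x\}$ is an isotropic three-plane at $p$. It is positive if and only if $Gr_y(p)=[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from $\overline{W_0}=\diag(1,1,1,-1,1,-1)W_0$. The space $W\cap\overline W$ is the complexification of an isotropic subspace of $\R^6_1$, so its dimension is at most one. If it were zero, we could write $E_0=x+\bar x$ with $x\in W$, and obtain $-1=2\langle x,\bar x\rangle\geq0$.

(2) Choose an orthonormal basis $\psi_1,\psi_2$ of $V^\perp$ with $x\parallel\psi_1-i\psi_2$. By \eqref{eq-frame}, the matrix $(e_0,\hat e_0,e_1,e_2,\psi_1,\psi_2)\in O^+(1,5)$ maps $W_0$ onto the given span. If its determinant is $1$, the span is positive and $Gr_y(p)=[x]$. Otherwise the span is not positive, and changing the sign of $\psi_2$ gives $Gr_y(p)=[\bar x]\neq[x]$.
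\end{proof}

\subsection{The loop group method}

Put $K^\C=SO(1,3,\C)\times SO(2,\C)$ and $D=\diag(I_4,-I_2)$. A loop $C:S^1\to G^\C$ is \emph{twisted} if $C(-\lambda)=DC(\lambda)D^{-1}$. An \emph{Iwasawa decomposition} of $C$ is a factorization $C=FF_+$ into twisted loops, where $F$ takes values in $G$ and $F_+$ extends holomorphically to $|\lambda|<1$ with $F_+(0)\in K^\C$. The cosets $F(\lambda)K$ do not depend on the decomposition. Indeed, for two decompositions the loop $\tilde F^{-1}F=\tilde F_+F_+^{-1}$ is real on the circle and holomorphic inside, so it is a constant in $G\cap K^\C=K$.

A \emph{normalized potential} with base point $0$ is a meromorphic form
\begin{equation}\label{eq-eta}
\eta=\lambda^{-1}\begin{pmatrix}0&\hat B_1\\-\hat B_1^tI_{1,3}&0\end{pmatrix}\dd z
\end{equation}
without a pole at $0$, such that the solution of $\dd C=C\eta$, $C(0,\lambda)=I$, is meromorphic. On the open set where $C(z,\cdot)$ has an Iwasawa decomposition, the maps
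\[
\mathcal F_\lambda(z)=F(z,\lambda)K,\qquad\lambda\in S^1,
\]
are harmonic \cite{DPW,DW-DPW}. A Willmore surface $y$ has the normalized potential $\eta$ if $Gr_y=\mathcal F_1$ near $0$, after $y$ has been moved by an element of $G$. Recall also that harmonic maps into $G/K$ are real analytic, by elliptic regularity.

\section{Isotropic potentials and null curves}

Let $f_1,\dots,f_4$ be meromorphic functions on $S^2$ with $f_1'f_4'+f_2'f_3'=0$ and $f_j(0)=0$. Set
\[
w=\tfrac12\big(i(f_3-f_2),\ i(f_3+f_2),\ f_4-f_1,\ i(f_4+f_1)\big)^t,\qquad Q=f_1f_4+f_2f_3 .
\]
Then $\langle w,w\rangle=-Q$ and $\langle w',w'\rangle=0$. The potentials of Theorem 5.1 of \cite{DW} are those of the form \eqref{eq-eta} with
\begin{equation}\label{eq-B}
\hat B_1=(w',\ iw').
\end{equation}
The condition $f_j(0)=0$ only fixes the constants of integration; see Remark \ref{rem-final}.

\subsection{From potentials to harmonic maps}

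For $a\in\C^4$ define $N(a)x=\langle\epsilon,x\rangle a-\langle a,x\rangle\epsilon$. Then $\eta=\lambda^{-1}N(w')\dd z$ and
\[
N(a)N(b)x=-\langle a,b\rangle\langle\epsilon,x\rangle\epsilon .
\]
So the operators $N(a)$ commute and their triple products vanish. Hence $C=\exp(\lambda^{-1}N(w))$, which is meromorphic, and
\begin{equation}\label{eq-xi}
\xi:=C(z,1)\bar\epsilon=\bar\epsilon+2w+Q\epsilon .
\end{equation}
Both $\xi$ and $\xi'=2w'+Q'\epsilon$ are null. As $\xi$ is rational, $[\xi]$ is a holomorphic map $S^2\to\C P^5$. It is non-real on an open dense set, since the real analytic function $\langle\xi,\bar\xi\rangle$ equals $2$ at $z=0$.

With respect to $\C^6=\C\bar\epsilon\oplus\C^4\oplus\C\epsilon$ put
\[
R_\lambda=\diag(\lambda,I_4,\lambda^{-1}).
\]
For $\lambda\in S^1$ this is a rotation of the $E_4E_5$-plane, and $R_{-1}=D$.

\begin{proposition}\label{prop-map}
At every $z\in\C$ where $w$ is finite and $[\xi]$ is non-real, the loop $C(z,\cdot)$ has an Iwasawa decomposition, and $\mathcal F_\lambda=[R_\lambda\xi]$.
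\end{proposition}

\begin{proof}
Choose $g\in G$ with $[g\bar\epsilon]=[\xi]$ and write $C(z,1)=gA$. Then $A$ preserves $\C\bar\epsilon$, and hence also $\bar\epsilon^\perp=\C\bar\epsilon\oplus\C^4$. So $A$ is block upper triangular. Therefore $R_\lambda AR_\lambda^{-1}$ is a polynomial in $\lambda$, whose value at $0$ is the block diagonal part of $A$, an element of $K^\C$. Since $R_\lambda N(w)R_\lambda^{-1}=\lambda^{-1}N(w)$, we have
\[
C(z,\lambda)=R_\lambda C(z,1)R_\lambda^{-1}=(R_\lambda gR_\lambda^{-1})(R_\lambda AR_\lambda^{-1}).
\]
Both factors are twisted, because $R_{-\lambda}=DR_\lambda$. This is an Iwasawa decomposition, and its first factor maps $[\bar\epsilon]$ to $[R_\lambda\xi]$.
\end{proof}

\subsection{From null curves to surfaces}

Assume $\eta\neq0$. Outside a finite set, $T=\Span_\C\{\xi,\xi'\}$ is an isotropic two-plane. Being rational in $z$, it extends holomorphically to $S^2$. Let $W(z)$ be the positive three-plane containing $T(z)$. Then $W$ is a holomorphic subbundle of $S^2\times\C^6$, and by Lemma \ref{lem-planes}
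\begin{equation}\label{eq-y}
y=W\cap\overline W
\end{equation}
is a real analytic map $S^2\to S^4$.

\begin{proposition}\label{prop-surface}\
\begin{enumerate}
\item Every conformal immersion of an open subset of $S^2$ with oriented conformal Gauss map $[\xi]$ is a restriction of $y$.
\item If $W$ is not constant, then $y$ is a (possibly branched) isotropic Willmore surface with $Gr_y=[\xi]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a local coordinate $z$ and rescale $\xi$ to be holomorphic and nowhere zero.

(1) Let $\tilde y$ be such an immersion and $\tilde Y=(1,\tilde y)$. By Lemma \ref{lem-planes}, the three-plane $\tilde W=\Span_\C\{\tilde Y,\tilde Y_{\bar z},\xi\}$ is positive. The vector $\xi$ is orthogonal to $\tilde W$, to $\tilde Y_z$ and to $\tilde Y_{z\bar z}$. Differentiating with respect to $z$ gives $\xi'\in\tilde W^\perp=\tilde W$. Thus $\tilde W=W$, and $\tilde y$ is the real line in $W$.

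(2) Put $Y=(1,y)$. As $Y$ is a section of the holomorphic bundle $W$,
\begin{equation}\label{eq-inW}
Y,\ Y_{\bar z},\ Y_{\bar z\bar z},\ \xi,\ \xi'\in W .
\end{equation}
So these vectors are null and mutually orthogonal. In particular $y$ is weakly conformal, and isotropic where it is immersed. Moreover
\[
\langle Y_z,\xi\rangle=-\langle Y,\xi'\rangle=0,\qquad
\langle Y_{z\bar z},\xi\rangle=-\langle Y_{\bar z},\xi'\rangle=0 .
\]
At an immersed point we therefore have $\xi\perp V$ and $\Span_\C\{Y,Y_{\bar z},\xi\}=W$. Lemma \ref{lem-planes} gives $Gr_y=[\xi]$. This map is harmonic by Proposition \ref{prop-map}, so $y$ is Willmore where it is immersed.

Next, $y$ is not constant. Suppose it were. Near a point where $[\xi]$ is non-real, complete $Y,\xi$ to a holomorphic frame $Y,\xi,s$ of $W$. Then $\langle s',s\rangle=\langle s',Y\rangle=0$ and $\langle s',\xi\rangle=-\langle s,\xi'\rangle=0$, so $s'\in W$. Together with $Y'=0$ and $\xi'\in W$ this makes $W$ constant, a contradiction.

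Finally, center the coordinate at an arbitrary point $p$. Let $H\neq0$ be the lowest homogeneous term, of degree $k\geq1$, in the Taylor series of $Y-Y(p)$. By \eqref{eq-inW}, $H_{\bar z}$ takes values in $W(p)$, and hence so does $H_{z\bar z}$. Being real, $H_{z\bar z}$ is a multiple of $Y(p)$. Its $E_0$-component is zero, so it vanishes. Thus $H=az^k+\bar a\bar z^k$ with $a\neq0$, and
\[
Y_z=kaz^{k-1}+O(|z|^k).
\]
So $p$ is an immersed point or an isolated branch point of order $k-1$.
\end{proof}

\section{Isotropic Willmore surfaces from $\R P^2$ into $S^4$}

Let $\mu(z)=-1/\bar z$, so that $\R P^2=S^2/\mu$. For a meromorphic function or vector $h$ we write $h^*=\overline{h\circ\mu}$. This is again meromorphic, and $h^{**}=h$.

\begin{theorem}[Dorfmeister--Wang {\cite[Theorem 5.1]{DW}}]\label{thm-main}
Let $\eta$ be the potential given by \eqref{eq-eta} and \eqref{eq-B}, and let $Q=f_1f_4+f_2f_3$.
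\begin{enumerate}
\item If $y:S^2\to S^4$ is an isotropic Willmore surface with normalized potential $\eta$ and $y\circ\mu=y$, then
\begin{equation}\label{eq-four}
f_1+Qf_4^*=0,\quad f_2+Qf_2^*=0,\quad f_3+Qf_3^*=0,\quad f_4+Qf_1^*=0 .
\end{equation}
\item Conversely, assume that \eqref{eq-four} holds and $\eta\neq0$. Then the harmonic maps $\mathcal F_\lambda$ project to maps $y_\lambda=R_\lambda y:S^2\to S^4$, with $y$ given by \eqref{eq-y}, and the following hold.
\begin{enumerate}
\item Each $y_\lambda$ is a non-constant, possibly branched, isotropic Willmore surface with $y_\lambda\circ\mu=y_\lambda$. It is the unique surface whose oriented conformal Gauss map is $\mathcal F_\lambda$.
\item The surface $y$ is conformally congruent to a minimal $\R P^2$ in $S^4$ if and only if $\mathbf v^tI_{1,3}\hat B_1=0$ for some timelike vector $\mathbf v\in\R^4_1$. In particular this holds if $f_2=f_3$.
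\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing components shows that \eqref{eq-four} is the vector equation $w=Qw^*$. Indeed, the latter reads
\[
f_3\pm f_2=-Q(f_3^*\pm f_2^*),\qquad f_4-f_1=Q(f_4^*-f_1^*),\qquad f_4+f_1=-Q(f_4^*+f_1^*).
\]
On the other hand, $\xi=\bar\epsilon+2w+Q\epsilon$ and $\xi^*=Q^*\bar\epsilon+2w^*+\epsilon$. By the coefficient of $\epsilon$, these vectors are proportional only if $\xi=Q\xi^*$. Hence
\begin{equation}\label{eq-key}
[\xi\circ\mu]=[\bar\xi]\quad\Longleftrightarrow\quad w=Qw^*\ \text{ and }\ QQ^*=1 .
\end{equation}

(1) By Proposition \ref{prop-map} we have $Gr_y=[\xi]$ near $0$, and by analyticity at all unbranched points. Differentiating $Y=Y\circ\mu$ gives
\[
Y_{z\bar z}=|\mu_{\bar z}|^2\,Y_{z\bar z}\circ\mu,\qquad
Y_u\wedge Y_v=-|\mu_{\bar z}|^2\,(Y_u\wedge Y_v)\circ\mu .
\]
So $Gr_y(\mu(z))$ is $Gr_y(z)$ with the opposite orientation. This means $[\xi\circ\mu]=[\bar\xi]$, and \eqref{eq-key} yields \eqref{eq-four}.

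(2a) From $w=Qw^*$ we get $w^*=Q^*w$, and so $w=QQ^*w$. As $w\not\equiv0$, it follows that $QQ^*=1$. Thus $[\xi\circ\mu]=[\bar\xi]$ by \eqref{eq-key}, and differentiation with respect to $\bar z$ gives $T\circ\mu=\overline T$. Since $\overline W$ is positive and contains $\overline T$, we obtain
\[
W\circ\mu=\overline W .
\]
By \eqref{eq-y} this implies $y\circ\mu=y$. It also implies that $W$ is not constant, because $W\neq\overline W$. Propositions \ref{prop-map} and \ref{prop-surface} now give the claim for $\lambda=1$. Applying $R_\lambda\in G$ gives it for all $\lambda$.

(2b) At an immersed point, $V$ is spanned by $(1,y)$, $(0,y_u)$, $(0,y_v)$ and $(0,y_{z\bar z})$. So $E_0\in V$ if and only if $y\in\Span_\R\{y_u,y_v,y_{z\bar z}\}$. Both $y$ and $y_{z\bar z}$ are non-zero and orthogonal to $y_u,y_v$. The condition is therefore $y_{z\bar z}\parallel y$, which is the equation of a minimal surface in $S^4$.

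Every timelike line can be moved to $\R E_0$ by $O^+(1,5)$. Hence $y$ is conformally congruent to a minimal surface if and only if some fixed timelike $\mathbf v\in\R^6_1$ lies in every $V$, that is, $\langle\mathbf v,\xi\rangle\equiv0$. At $z=0$ this equation reads $\langle\mathbf v,\bar\epsilon\rangle=0$, or $\mathbf v\in\R^4_1$. For such $\mathbf v$ we have $\langle\mathbf v,\xi\rangle=2\langle\mathbf v,w\rangle$. Since $w(0)=0$, this vanishes identically if and only if
\[
\mathbf v^tI_{1,3}\hat B_1=\langle\mathbf v,w'\rangle\,(1,\ i)=0 .
\]
The minimal surface is again invariant under $\mu$, so it is defined on $\R P^2$. If $f_2=f_3$, take $\mathbf v=E_0$.
\end{proof}

\begin{example}\label{ex}
For an integer $m\geq1$ consider the functions of \cite[Lemma 5.2]{DW},
\[
f_1=-2mz^{2m+1},\qquad f_2=f_3=i\sqrt{4m^2-1}\,z^{2m},\qquad f_4=-2mz^{2m-1}.
\]
Here $f_1'f_4'+f_2'f_3'=0$ and $Q=z^{4m}$, and \eqref{eq-four} follows from $(cz^k)^*=(-1)^k\bar cz^{-k}$. The theorem yields a (possibly branched) minimal $\R P^2$ in $S^4$ for each $m$. For $m=1$ it is the Veronese surface \cite{DW}, and
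\[
\xi=\big(0,\ -2\sqrt3z^2,\ -2z(1-z^2),\ -2iz(1+z^2),\ 1+z^4,\ -i(1-z^4)\big)^t .
\]
\end{example}

\begin{remark}\label{rem-final}
We compare Theorem \ref{thm-main} with the wording in \cite{DW}.
\begin{enumerate}
\item The normalization $f_j(0)=0$ is implicit there, in the initial condition $C(0,\lambda)=I$ of the proof. It cannot be omitted: adding a non-zero constant to $f_1$ in Example \ref{ex} leaves $\eta$ unchanged but violates the second equation of \eqref{eq-four}.
\item In \cite{DW}, part (2) assumes that $\eta$ has a meromorphic antiderivative, and (2a) assumes that $y$ is not constant. The first assumption always holds, and we have shown that the second holds whenever $\eta\neq0$. For $\eta=0$ the frame, and with it the projected map, is constant.
\item The matrix $\hat B_1$ is written $B_1$ in part (2b) of \cite{DW}.
\end{enumerate}
\end{remark}

\end{document}
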